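\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\def\Stab{\mathrm{Stab}^{\dagger}}
\def\Db{\mathrm{D^b}}
\def\id{\mathrm{id}}
\def\OO{\mathcal O}
\def\EE{\mathcal E}
\def\HH{\mathcal H}
\def\PP{\mathcal P}
\def\VV{\mathcal V}
\def\cA{\mathcal A}
\def\MM{\mathfrak M}
\def\Y{\tilde Y}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
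\def\C{\mathbb C}

\begin{document}

\title[Bridgeland moduli spaces on Enriques surfaces in any characteristic]{Normality and Canonical Class of Bridgeland Moduli Spaces on an Enriques Surface in Any Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be an Enriques surface over an algebraically closed field. We allow all three types in characteristic two. For a Mukai vector of positive square and a generic Bridgeland stability condition, we show that the moduli space of semistable objects with fixed determinant is normal and projective, with $2K\sim0$. The only exceptions are the two that already occur over $\C$. If the rank is even or $K_Y=0$, then $K\sim0$. The main step is a bound on the singular locus which remains valid when the canonical cover of $Y$ is inseparable, or even non-normal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
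\tableofcontents

\section{Introduction}

\subsection{Background}
The main theorem of Nuer's paper \cite{Nue} concerns an unnodal complex Enriques surface $Y$ and a generic stability condition $\sigma$. It says that the moduli space $M_\sigma(v)$ is a normal projective variety with numerically trivial canonical class. In its precise form \cite[\S8]{Nue} one assumes that $v^2>0$, and that $v$ is not twice a class of square one. The proof compares $Y$ with its \'etale K3 cover, following work of Kim \cite{Kim}, Sacc\`a \cite{Sac} and Yamada \cite{Yam} on sheaves.

Projectivity has since been proved in much greater generality. Yoshioka obtained it for generic $\sigma$ whenever $K_Y\neq0$ \cite{Y4}. Over $\C$, it was proved for the distinguished component on any smooth projective variety by Mizuno and Yoshida \cite{MY}, and by Nuer, Tajakka and Tirabassi \cite{NTT}.

The geometric half of the theorem has been extended to nodal surfaces in characteristic different from two, by Yoshioka \cite{Y3} and by Nuer and Yoshioka \cite{NY}. The latter paper also exhibits the two cases in which it fails. In characteristic two, existence of stable sheaves is known \cite{Y1,Y2}, but we know of no general result on normality or on the canonical class. Two difficulties appear there. The canonical cover can be inseparable, in which case it is singular and can be a non-normal rational surface. Moreover $K_Y$ can be trivial, in which case $\Ext^2(E,E)$ never vanishes.

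\subsection{Summary of main results}
Let $k$ be an algebraically closed field of characteristic $p\geq0$. For $L\in\Pic(Y)$ of numerical class $c_1(v)$, we write $M_\sigma(v,L)$ for the moduli space of $\sigma$-semistable objects with Mukai vector $v$ and determinant $L$. The determinant is fixed scheme-theoretically.

\begin{Thm}\label{main}
Let $Y$ be any Enriques surface over $k$, let $v^2>0$, and let $\sigma\in\Stab(Y)$ be generic for $v$.
\begin{enumerate}
\item[(a)] $M=M_\sigma(v,L)$ exists as a non-empty reduced projective scheme of pure dimension $v^2+1$.
\item[(b)] Exclude the following two cases:
\[
\text{\rm(i) $v^2=2$ and $Y$ is nodal;}\qquad \text{\rm(ii) $v=2v_0$ with $v_0^2=1$.}
\]
Then $M$ is normal and $2K_M\sim0$. If $\rk v$ is even or $K_Y=0$, then $K_M\sim0$. If $v$ is primitive, then $M$ is irreducible.
\end{enumerate}
\end{Thm}

Neither exclusion can be dropped, since both cases contain non-normal examples over $\C$ \cite[\S13]{NY}. The Hilbert schemes of points show that $K_M$ need not be trivial when the rank is odd and $K_Y\neq0$. For $p\neq 2$, triviality of $K_M$ in even rank is shown in \cite[Theorem 1.3]{NY} when the K3 cover has Picard number ten and $v$ stays primitive on it. By Lemma \ref{large}, Theorem \ref{main} also covers moduli of Gieseker semistable sheaves for a generic polarization.

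The theorem rests on the following description of the stable locus, in which $\sigma$ may lie on walls.

\begin{Thm}\label{sing}
Let $Y$ be any Enriques surface over $k$, let $v^2>0$, and let $\sigma\in\Stab(Y)$. At each point, $M^s_\sigma(v,L)$ is formally a reduced hypersurface $\{f=0\}$ of dimension $v^2+1$. If $K_Y=0$, then $M^s_\sigma(v)$ is formally $\{f^2=0\}$ there, so it is nowhere reduced. The singular locus of $M^s_\sigma(v,L)$
\begin{enumerate}
\item[(a)] is empty if $\rk v$ is odd;
\item[(b)] has dimension at most $v^2/2+2$;
\item[(c)] has dimension at most $v^2/2+1$ if $c_1(v)\notin2\Num(Y)$;
\item[(d)] is finite if $v^2=2$ and $Y$ is unnodal.
\end{enumerate}
\end{Thm}

The singular points are push-forwards from the canonical cover $\Y$. For $p\ne2$ the bound (b) is Kim's, and it comes from counting moduli on the K3 surface $\Y$. For an inseparable cover we show instead that the Serre pairing on $\Ext^1(E,E)$ vanishes along every reduced family of push-forwards. The proof is a d\'evissage in the Grothendieck group of $\Y$ over the function field of the family, in the spirit of Mumford's work on zero-cycles. It needs no information about the singularities of $\Y$.

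\subsection{Open questions}
We do not prove irreducibility for non-primitive $v$. We do not decide which members of the excluded cases are normal when $p=2$. We also do not know whether the singularities are canonical when the cover is inseparable.

\subsection{Outline of the paper}
Section \ref{sec:review} is a review. Sections \ref{sec:stacks} and \ref{sec:proj} are preparatory: they carry the known construction of projective moduli spaces over to positive characteristic. The heart of the paper is Section \ref{sec:fixed}, which bounds the locus of push-forwards. Section \ref{sec:sing} treats singularities and the canonical class, and Section \ref{sec:irr} treats non-emptiness and irreducibility.

\subsection*{Notation and Convention}
Functors between derived categories are derived. We write $\omega=\omega_Y$. The trace is $\tr\colon\Ext^i(E,E)\to H^i(\OO_Y)$, and the trace of Serre duality is $\Tr\colon\Ext^2(E,E\otimes\omega)\to k$. The surface $Y$ is \emph{nodal} if it contains a curve of negative self-intersection.

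\section{Review: Enriques surfaces and their stability conditions}\label{sec:review}

\subsection*{The canonical cover}
We refer to \cite[Chapter 1]{CDL}. The surface $Y$ is \emph{classical} if $\omega\not\cong\OO_Y$, which is automatic for $p\neq2$. Then $\omega^2\cong\OO_Y$ and $H^1(\OO_Y)=H^2(\OO_Y)=0$. Otherwise $H^1(\OO_Y)=k\eta$, $H^2(\OO_Y)=k$, and each component of the Picard scheme is $\Spec k[t]/(t^2)$.

Let $\pi\colon\Y\to Y$ be the canonical double cover and $\VV=\pi_*\OO_{\Y}$. In the classical case $\VV=\OO_Y\oplus\omega^{-1}$, and $\Y$ is locally $z^2=u$ with $u$ a unit. In the non-classical case $\VV$ is the self-extension of $\OO_Y$ with class $\eta$, and $\Y$ is locally $z^2+\epsilon z=a$. Here $\epsilon\in\{0,1\}$ is a constant, and the local coordinates $z$ differ by functions on $Y$. We put $\epsilon=0$ in the classical case.

The surface $\Y$ is integral and Gorenstein, $\omega_{\Y}$ and $\pi^*\omega$ are trivial, and $H^1(\OO_{\Y})=0$. If $p\ne2$ or $\epsilon=1$, then $\pi$ is \'etale and $\Y$ is a K3 surface. Otherwise $\pi$ is a torsor under $\mu_2$ or $\alpha_2$. The following two facts are needed only for Theorem \ref{sing}(d).
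\begin{enumerate}
\item[(E1)] If $Y$ is unnodal, then $\Y$ is normal \cite[\S1.3]{CDL}.
\item[(E2)] If $\Y$ is normal, then either it has at most rational double points and is resolved by a K3 surface, or its only singular point is $z^2+x^3+y^7=0$ \cite{Mat}.
\end{enumerate}
In the last case the minimal resolution has a single exceptional curve, of self-intersection $-1$.

\begin{Lem}\label{descend}
If $\pi$ is inseparable, every line bundle $N$ on $\Y$ is pulled back from $Y$. If $\pi$ is \'etale, the same holds for every $N$ invariant under the covering involution.
\end{Lem}
\begin{proof}
In the \'etale case the obstruction lies in $H^2(\Z/2,k^*)=0$. In the inseparable case the action is given by a vector field $\xi$ with $\xi^2=c\xi$, $c\in\{0,1\}$. As $H^1(\OO_{\Y})=0$, it lifts to a derivation $\nabla$ of $N$. The operator $\nabla^2-c\nabla$ is linear, hence a scalar, and adding a suitable scalar to $\nabla$ makes it zero. Then $\nabla$ is a linearization of $N$ for $\mu_2$ or $\alpha_2$, so $N$ descends.
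\end{proof}

\subsection*{The Mukai lattice}
The invariants $(r,c_1,\ch_2)$ identify the Mukai lattice with $\Z\oplus\Num(Y)\oplus\Z$, where $\Num(Y)\cong U\oplus E_8(-1)$. The pairing is $(v,w)=-\chi(v,w)$, so
\[
v^2=c_1^2-r^2-2r\ch_2 .
\]
Thus $v^2\equiv r\pmod 2$, and $v^2\equiv c_1^2\pmod4$ if $r$ is even. If $v^2=4$ and $c_1\in2\Num(Y)$, then $r/2$ is odd and $\ch_2$ is even, so $v$ is divisible by $2$.

\subsection*{Stability conditions}
A slope-stable sheaf has $v^2\geq-2$ by Serre duality. Hence Bogomolov's inequality $c_1^2\geq2r\ch_2$ holds on $Y$ in every characteristic, and the usual construction of stability conditions with full support property applies; see \cite[\S6]{MS} and \cite{La2}.

For $H$ ample and $t>0$, let $\sigma_{H,t}$ have as heart the tilt $\cA_H$ of the category of coherent sheaves at $H$-slope $0$, and as central charge
\[
Z=-\ch_2+\tfrac12t^2H^2r+itH.c_1 .
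\]
Its semistable objects satisfy $(H.c_1)^2\geq2H^2r\ch_2$, and line bundles numerically proportional to $H$ are stable. Let $\Stab(Y)$ be the connected component containing these stability conditions. Shifts and tensoring by line bundles preserve it. Tensoring by $\omega$ fixes $\sigma_{H,t}$ and all central charges, so it fixes $\Stab(Y)$ pointwise.

For $\sigma=(Z,\PP)$, the mass $m(F)$ is the sum of $|Z|$ over the Harder--Narasimhan (HN) factors of $F$. It is subadditive in exact triangles \cite{Ike}. The masses for two points of $\Stab(Y)$ have bounded ratio.

We recall the local form of wall-crossing; see \cite[\S9]{Bri} and \cite[Lemma 1.8]{NTT}. Fix $\sigma_0=(Z_0,\PP_0)$, a phase $\phi$ and a number $b>0$.
\begin{enumerate}
\item[(W)] Let $\sigma$ be close enough to $\sigma_0$, and consider objects with $Z_0\in(0,b]e^{i\pi\phi}$. Those that are $\sigma$-semistable lie in $\PP_0(\phi)$, up to an even shift. Those in $\PP_0(\phi)$ have their $\sigma$-HN factors in $\PP_0(\phi)$. Those that are $\sigma_0$-stable are $\sigma$-stable.
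\end{enumerate}
We call $\sigma$ \emph{generic} for $v$ if all stable factors of semistable objects of class $v$ have class in $\Q v$. We call it \emph{very general} if $Z$ takes non-proportional classes to $\R$-independent numbers. By (W), a generic $\sigma$ can be made very general without changing the stable or the semistable objects of class $v$.

\section{Moduli stacks of semistable objects}\label{sec:stacks}

In this section and the next, $v$ and $\sigma\in\Stab(Y)$ are arbitrary. We begin with the mass-Hom bound of Halpern-Leistner and Robotis. For complex surfaces it is proved in \cite{LL}.

\begin{Lem}\label{masshom}
For every $G\in\Db(Y)$ there is a constant $c$ with $\hom(G,F)+\hom(F,G)\leq c\,m(F)$ for all $F\in\Db(Y)$.
\end{Lem}
\begin{proof}
Line bundles generate $\Db(Y)$, and tensoring by one changes masses by a bounded factor. By Serre duality it is therefore enough to show $h^i(F)\lesssim m(F)$ for all $i$, where $\lesssim$ means inequality up to a constant independent of $F$. We may take $\sigma=\sigma_{H,1/2}$ with $H$ very ample, and $F\in\cA_H$ semistable.

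Let $C\in|H|$ be smooth. The complex $F|_C$ has mass $\lesssim m(F)$ and is a direct sum of shifts of sheaves $N$ on $C$. The subsheaf $N'\subset N$ generated by global sections is a subobject in $\cA_H$, so $\ch_2(N')=-\Re Z(N')\leq m(N)$. Hence $h^0(N)\leq\deg_CN'+\rk_CN'\lesssim m(N)$. The support property gives $|\chi|\lesssim m$, so also $h^1(N)\lesssim m(N)$. The same applies to $F(H)|_C$. We conclude that $|h^i(F)-h^i(F(\pm H))|\lesssim m(F)$.

The stable objects $\OO(H)$ and $\omega(-H)[1]$ of $\cA_H$ have phase $>\frac12$ and $<\frac12$ respectively. Thus $h^i(F(-H))=0$ for $i<0$, and also for $i=0$ if $F$ has phase $\leq\frac12$. Dually $h^i(F(H))=0$ for $i>1$, and also for $i=1$ if $F$ has phase $\geq\frac12$. This bounds all $h^i(F)$ but one, and $\chi(F)$ bounds the last.
\end{proof}

By \cite[Theorem 8.23]{LL}, a mass-Hom bound makes $\sigma$ a stability condition over $k$ in the sense of \cite{BL}. So the stack $\MM_\sigma(v)$ is of finite type and open in Lieblich's stack of complexes \cite{Lie}, stability is open, and a family of semistable objects on a punctured smooth curve extends over the puncture \cite[\S21]{BL}.

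By \cite[Lemma 2.5]{BaMa} we may assume, until the end of Section \ref{sec:proj}, that $Z$ has values in $\Z[i]$ and that our objects lie in $\PP(1)$. Then $\MM_\sigma(v)$ is the stack of all objects of class $v$ in the noetherian heart $\PP(0,1]$. By \cite[\S7]{AHLH} it has affine diagonal and is $\Theta$-reductive and S-complete; these verifications do not depend on the characteristic. For $p>0$ one also needs a local presentation. Luna's slice argument provides it, although the stabilizers are not linearly reductive.

\begin{Prop}\label{slice}
Let $E=\bigoplus E_i^{n_i}$ be polystable, with automorphism group $G=\prod\mathrm{GL}_{n_i}$. There are an affine $G$-scheme $W$, a fixed point $0\in W$, and an \'etale morphism $[W/G]\to\MM_\sigma(v)$ that sends $0$ to $E$ and is an isomorphism on stabilizers there.
\end{Prop}
\begin{proof}
Shift $E$ into positive cohomological degrees. Let $R$ be the section ring of a very ample bundle $\OO(1)$. For a complex $F$, let $\Gamma(F)$ be the sum over $j\geq0$ of the \v Cech complexes of $F(j)$. Let $P_i$ be the part of the minimal graded free resolution of $\Gamma(E_i)$ that is generated in internal degrees $\leq n$. It is a bounded complex by minimality.

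Put $(P,d)=\bigoplus P_i^{n_i}$, with sheafification $\tilde P$. The map $u_0\colon P\to\Gamma(E)$ is a quasi-isomorphism in internal degrees $\leq n$. Hence $\Hom^\bullet_R(P,\mathrm{cone}(u_0))$ is acyclic, and $\mathfrak g=\Hom_R^\bullet(P,P)$ computes $\RHom(\tilde P,E)$. For $n\gg0$ the cone of $\tilde P\to E$ lies in very negative degrees, so $H^1(\mathfrak g)=\Ext^1(E,E)$. Since
\[
\mathfrak g=\bigoplus\Hom_R^\bullet(P_i,P_j)\otimes\Hom(k^{n_i},k^{n_j}),
\]
the coboundaries in $\mathfrak g^1$ have a $G$-stable complement $\mathfrak c$.

Set $W=\{x\in\mathfrak c:(d+x)^2=0\}$. Near $0$, the fibres of $(\tilde P,d+x)$ are exact in degree $-1$. So $\EE=\tau_{\geq0}(\tilde P,d+x)$ is a complex of $W$-flat sheaves, compatible with base change, with $\EE_0\cong E$. As $G$ is reductive, $0$ has arbitrarily small invariant affine neighbourhoods. After shrinking we obtain $[W/G]\to\MM_\sigma(v)$.

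We check that $W\to\MM_\sigma(v)$ is smooth at $0$. Let $A'\to A$ be a small extension of Artin rings with kernel $J$, let $x\in W(A)$ lie over $0$, and let $E'$ be a lift of $\EE_x$ to $A'$. Lift $d+x$ and the chain map $P\otimes A\to\Gamma(E')\otimes_{A'}A$ arbitrarily, to $d'$ and $u'$. The failure of $d'$ to be a differential and of $u'$ to be a chain map is a cocycle in the acyclic complex $\Hom_R^\bullet(P,\mathrm{cone}(u_0))\otimes J$. So $d'$ and $u'$ can be corrected. After conjugating by an element of $1+\mathfrak g^0\otimes J$ we have $d'=d+x'$ with $x'\in W(A')$, and $u'$ induces $\EE_{x'}\cong E'$ by Nakayama's lemma.

Finally $T_0W=H^1(\mathfrak g)$ has dimension $\ext^1(E,E)$, and the stabilizers agree. Thus $[W/G]\to\MM_\sigma(v)$ is \'etale near $0$.
\end{proof}

The closed points of $\MM_\sigma(v)$ are the polystable objects, so the proposition says that $\MM_\sigma(v)$ is locally reductive. A locally reductive, $\Theta$-reductive and S-complete stack of finite type with affine diagonal has a separated adequate moduli space. This space is proper if the existence part of the valuative criterion holds \cite[Theorem 5.4]{AHLH}. We obtain a proper algebraic space $M_\sigma(v)$ whose points are the $S$-equivalence classes. Its stable locus $M^s_\sigma(v)$ is open, and the stack is a $\mathbb G_m$-gerbe over it.

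Let $\MM_\sigma(v,L)$ be the fibre over $L$ of the determinant morphism to the Picard scheme. It is a closed substack, so it has an adequate moduli space $M_\sigma(v,L)$, finite over $M_\sigma(v)$ \cite{Alp}.

\section{Projectivity of coarse moduli spaces}\label{sec:proj}

We follow the strategy of \cite{NTT}, in which a mass estimate bounds a Seshadri constant from below. The estimate is proved here by elementary modifications.

Choose $G\in K(Y)$ with $\chi(G,-)=\Im Z$, and consider the Bayer--Macr\`i bundle $\det\RHom(G,\EE)$ on $\MM_\sigma(v)$. The stabilizers of closed points act trivially on it. By adequacy, a power of a trivialization at a closed point extends over the preimage of an \'etale neighbourhood in $M_\sigma(v)$. So the bundle descends to a $\Q$-line bundle $\ell$ on $M_\sigma(v)$.

Let $\EE$ be a family over a smooth projective curve $C$, and let $\Phi\colon\Db(C)\to\Db(Y)$ be its integral transform. By Riemann--Roch, $\ell.C=\Im Z(\Phi(N))$ for every line bundle $N$ on $C$.

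\begin{Lem}\label{height}
Let $\EE$ be a family on $C$ of objects of $\PP(1)$ with $Z=-n$, whose general member is stable. Put $h=\Im Z(\Phi(\OO_C))$. Then $m(\Phi(N))\leq(n+1)h$ for some line bundle $N$. In particular $h\geq0$.
\end{Lem}
\begin{proof}
Suppose that the fibres of a perfect complex $\HH$ on $C$ have no negative cohomology. Then $H^{<0}(C,\HH)=0$, and a nonzero element of $H^0(C,\HH)$ is nonzero on the general fibre. We apply this to the relative complexes $\RHom(F,\EE)\otimes N$ and $\RHom(\EE,Q[1])\otimes N^{-1}\otimes\omega_C$, for $F\in\PP(>0)$ and $Q\in\PP(<1)$. They compute $\RHom(F,\Phi(N))$ and $\RHom(\Phi(N),Q)$. It follows that $\Phi(N)\in\PP[0,1]$. It also follows that, for general $c$, in the triangles
\[
\Phi(N(-c))\to\Phi(N)\to\EE_c,\qquad \EE_c[-1]\to\Phi(N)\to\Phi(N(c)),
\]
a given nonzero map $F\to\Phi(N)$ stays nonzero in $\EE_c$, and a given nonzero map $\Phi(N)\to Q$ is nonzero on $\EE_c[-1]$.

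Write $F\to\Phi(N)\to Q$ with $F\in\PP(\frac12,1]$ and $Q\in\PP[0,\frac12]$. If $Q\neq0$, the simple object $\EE_c[-1]$ of the heart $\PP[0,1)$ embeds in $Q$. Passing to $N(c)$ replaces $Q$ by the part of $Q/\EE_c[-1]$ of phase $\leq\frac12$. This lowers $(\Im Z(Q),\Re Z(Q))\in\Z_{\geq0}^2$ lexicographically. So we may start from an $N$ with $Q=0$.

Now work in $\PP(0,1]$, where $\EE_c$ is simple. If $F\neq0$, then $F\to\EE_c$ is onto. Split its kernel as $0\to F'\to\ker\to Q'\to0$ with $F'\in\PP(\frac12,1]$ and $Q'\in\PP(0,\frac12]$. Passing to $N(-c)$ replaces $F$ by $F'$, and $Q$ by an extension of $Q$ by $Q'$. The quotient $F/F'$ of $F$ has $\Re Z\leq0$, so $\Re Z(Q')\leq n$. Since $\Im Z(Q')\geq1$ unless $Q'=0$, we get $\Re Z(Q')\leq n\Im Z(Q')$.

Hence at every stage
\[
\Re Z(\Phi(N))\leq\Re Z(Q)\leq n\Im Z(Q)\leq nh .
\]
The left side grows by $n$ at each step, so we reach $F=0$. Then $m(\Phi(N))\leq\Re Z(Q)+\Im Z(Q)\leq(n+1)h$.
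\end{proof}

\begin{Prop}\label{projective}
The class $\ell$ is ample. Thus $M_\sigma(v)$ and $M_\sigma(v,L)$ are projective.
\end{Prop}
\begin{proof}
Let $M'\subset M_\sigma(v)$ be closed and integral, of dimension $d>0$. Its geometric generic point is a direct sum of stable objects. So there are a projective variety $S$, a generically finite surjection $f\colon S\to M'$, and a smooth dense open $S^\circ$ on which $f$ is quasi-finite and is given by a sum $\bigoplus\EE_i$ of families of stable objects.

Let $\bar C\subset S$ be a curve meeting $S^\circ$, with normalization $C$. The $\EE_i$ extend to $C$, and $f^*\ell.\bar C=\sum h_i$, where $h_i\geq0$ are the numbers of Lemma \ref{height}. Taking $d=1$ shows that $\ell$ is nef.

Fix $s\in S^\circ$ and suppose $s\in\bar C$. The preimage $D\subset C$ of $s$ has length $\mathrm{mult}_s\bar C$. Some $\EE_i$ has general member not isomorphic to $E=\EE_{i,s}$. For this $i$, the complex $\HH=\RHom(\EE_i,E)$ on $C$ has cohomology sheaves only in positive degrees. As $\EE_i$ is constant on $D$, the module $H^0(\HH\otimes\OO_D)=\mathrm{Tor}_1(\HH^1,\OO_D)$ contains $\OO_D$. So the torsion of the first cohomology sheaf $\HH^1$ has length at least $\deg D$. With $N$ as in Lemma \ref{height}, Lemma \ref{masshom} gives
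\[
\mathrm{mult}_s\bar C\leq h^1(C,\HH\otimes N^{-1}\otimes\omega_C)=\hom(\Phi_i(N),E)\leq c\,f^*\ell.\bar C,
\]
with $c$ independent of $\bar C$.

On the blow-up of $s$, the class $f^*\ell$ minus $c^{-1}$ times the exceptional divisor is therefore nef. Hence $(f^*\ell)^d\geq c^{-d}>0$. The Nakai--Moishezon criterion for proper algebraic spaces \cite[Theorem 3.11]{Kol} finishes the proof.
\end{proof}

\section{Objects that come from the canonical cover}\label{sec:fixed}

Let $\sigma\in\Stab(Y)$ be arbitrary. Call a stable object $E$ \emph{fixed} if $\hom(\VV\otimes E,E)=2$. This means $E\cong E\otimes\omega$ if $Y$ is classical, and $\eta\cdot\id_E=0$ in $\Ext^1(E,E)$ otherwise. By semicontinuity the fixed objects form a closed subset $\Sigma\subset M^s_\sigma(v)$. Taking determinants in the first case and traces in the second shows that they have even rank.

\begin{Thm}\label{fixed}
Let $B$ be an irreducible component of $\Sigma$. Then $\dim B\leq v^2/2+2$, and equality forces $c_1(v)\in2\Num(Y)$. If $v^2=2$ and $Y$ is unnodal, then $B$ is a point.
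\end{Thm}

For a field $K\supset k$ and $\lambda\in K$, define a cover $\pi\colon\Y_\lambda\to Y_K$ by the local equations $z^2=\lambda u$ (with $\lambda\neq0$), respectively $z^2+\epsilon z=a+\lambda$. It is isomorphic to $\Y_K$ as soon as $x^2+\epsilon x=\lambda$ has a root in $K$. Its structure sheaf is $\VV$ with a modified multiplication, and we denote this algebra by $\VV_\lambda$.

\begin{Lem}\label{lift}
Let $E\in\Db(Y_K)$ be geometrically stable and fixed. Then $E\cong\pi_*F$ for some $\lambda\in K$ and some $F\in\Db(\Y_\lambda)$ with $\End(F)=K$ and $\Ext^{<0}(F,F)=0$.
\end{Lem}
\begin{proof}
We first make $E$ a $\VV_\lambda$-module in $\Db(Y_K)$. In the classical case, choose an isomorphism $\omega^{-1}\otimes E\to E$ and let $\lambda$ be its square.

In the other case, let $j\colon\OO_Y\to\VV$ be the unit. The map $j\otimes E$ has a retraction $\mu\colon\VV\otimes E\to E$. Put $\mu_2=\mu\circ(1\otimes\mu)\colon\VV^{\otimes2}\otimes E\to E$. Its restrictions along $j\otimes1$ and $1\otimes j$ both equal $\mu$. The difference of these two inclusions is the composite $\VV\to\OO_Y=\Lambda^2\VV\to\VV^{\otimes2}$, whose first arrow becomes a split surjection after tensoring with $E$. So $\mu_2$ kills $\Lambda^2\VV\otimes E$, and it factors through $\mathrm{Sym}^2\VV\otimes E$.

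The local expressions $z\cdot z+\epsilon z\cdot1-a1\cdot1$ glue to a section $q$ of $\mathrm{Sym}^2\VV$. It acts on $E$ by a scalar $\lambda$. The kernel of the multiplication $\mathrm{Sym}^2\VV\to\VV_\lambda$ is generated by $q-\lambda1\cdot1$. Thus $\mu_2$ factors through this multiplication, and restricting along $1\otimes j$ shows that $\mu$ is associative.

Since $\pi$ is affine, the quasi-coherent derived $\infty$-category of $\Y_\lambda$ is the category of $\VV_\lambda$-modules in that of $Y_K$. Each $\VV^{\otimes n}\otimes E$ is an iterated extension of copies of $E$ and $E\otimes\omega$, so $\Ext^{<0}(\VV^{\otimes n}\otimes E,E)=0$. The mapping spaces that govern module structures on $E$ are therefore discrete, and our structure lifts to an object $F$. The bar resolution and the same vanishing give $\Ext^{<0}(F,F)=0$ and $\End(F)\subset\End(E)$.
\end{proof}

\subsection*{Inseparable covers}
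Let $\partial\in\Der_k(K)$, and let $X$ be a $k$-scheme. Base change along $K\to K[s]/(s^2)$, $a\mapsto a+s\partial a$, assigns to each sheaf on $X_K$ a self-extension, in an exact and functorial way. This defines the Kodaira--Spencer class $\kappa_\partial(F)\in\Ext^1(F,F)$ of a complex $F$. It commutes with push-forward along proper $k$-morphisms.

Fix a trivialization of $\pi^*\omega$. It gives isomorphisms $\varphi\colon\pi_*F\to\pi_*F\otimes\omega$, natural in $F$.

\begin{Lem}\label{vanish}
Assume that $\pi$ is inseparable. For $F\in\Db(\Y_K)$ and $\partial,\partial'\in\Der_k(K)$,
\[
\beta(F):=\Tr\big(\varphi\circ\kappa_\partial(\pi_*F)\circ\kappa_{\partial'}(\pi_*F)\big)=0 .
\]
\end{Lem}
\begin{proof}
A finite filtration of the complex $F$ induces one of $\pi_*F$, whose graded pieces are perfect because $Y$ is smooth. The three morphisms come from exact functorial constructions, so they lift to the filtered derived category. By additivity of the trace \cite[V.3.7.7]{Ill}, $\beta$ is a homomorphism on the Grothendieck group $G_0(\Y_K)$ of coherent sheaves.

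This group is generated by the classes $\rho_*F$, where $\rho\colon X\to\Y$ is a projective resolution of a closed $k$-subvariety of $\Y$, and $F$ is a vector bundle on $X_K$. Indeed, let $S\subset\Y$ be a $k$-subvariety with resolution $X$. A coherent sheaf on $S_K$ agrees with the push-forward of a sheaf on $X_K$ outside $S'_K$, for a proper closed subset $S'\subset S$. Sheaves on $X_K$ have finite locally free resolutions, so the claim follows by noetherian induction.

Take such $X$ and $F$, and put $g=\pi\rho$. For any $F'\in\Db(X_K)$ define
\[
\tau_{F'}\colon\Ext^2(F',F')\to K,\qquad\alpha\mapsto\Tr(\varphi\circ g_*\alpha).
\]
Then $\beta(\rho_*F)=\tau_F(\kappa_\partial(F)\circ\kappa_{\partial'}(F))$. It suffices to prove $\tau_F=0$, and for this we may assume $K$ algebraically closed. If $\dim X\leq1$, then $\Ext^2(F,F)=0$.

Let $X$ be a surface and $x\in X_K$ a closed point. The map $g_*\colon\Ext^2(\OO_x,\OO_x)\to\Ext^2(\OO_{g(x)},\OO_{g(x)})$ is $\Lambda^2dg_x$. It vanishes because $g$ is inseparable. So $\tau_{\OO_x}=0$. For $a\in\Hom(F,\OO_x)$ and $b\in\Ext^2(\OO_x,F)$, cyclicity of the trace gives
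\[
\tau_F(b\circ a)=\tau_{\OO_x}(a\circ b)=0.
\]
By Serre duality on $X_K$, the functional $\tau_F$ corresponds to a map $\theta\colon F\to F\otimes\omega_X$. The last equation says that $a\circ\theta=0$ for all $x$ and $a$. Hence $\theta=0$.
\end{proof}

\begin{Prop}\label{insep}
If $\pi$ is inseparable, then $\dim B\leq v^2/2+2$, and equality forces $c_1(v)\in2\Num(Y)$.
\end{Prop}
\begin{proof}
Give $B$ its reduced structure. Over a finite separable extension $K$ of $k(B)$, the generic point is represented by an object $E\in\Db(Y_K)$. The $K$-vector space $\Der_k(K)$ has dimension $\dim B$. The map $\partial\mapsto\kappa_\partial(E)$ embeds it in $\Ext^1(E,E)$, which has dimension $v^2+2$. Take $\lambda$ and $F$ as in Lemma \ref{lift}, and put
\[
T=\{\partial\in\Der_k(K):\partial\lambda=0\}.
\]
The derivations in $T$ extend to $K'=K(\sqrt\lambda)$. Over $K'$, the object $E$ is pushed forward from $\Y_{K'}$. By Lemma \ref{vanish}, the bilinear form $\Tr(\varphi\circ x\circ y)$ on $\Ext^1(E,E)\otimes K'$ vanishes on $T\times T$. This form is non-degenerate by Serre duality, so $\dim T\leq v^2/2+1$. As $T$ has codimension at most one, the bound follows.

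If equality holds, then $\partial\lambda\neq0$ for some $\partial$. Let $\partial$ act on $\OO_Y[z]\otimes_kK$ through $K$. It takes the local equation of $\Y_\lambda$ to a unit, so $\Y_\lambda$ is a regular scheme. Hence $F$ is perfect. Over $\bar K$ it becomes a perfect complex on $\Y_{\bar K}$, whose determinant has the form $\pi^*N$ by Lemma \ref{descend}. Therefore $\det E\cong N^{2}\otimes(\det\VV)^{\rk F}$, and $\det\VV$ is numerically trivial.
\end{proof}

\subsection*{Covers birational to a K3 surface}
For smooth $\Y$ the next argument is Kim's \cite{Kim}. To allow rational double points we use an intermediate extension, in the sense of Beilinson, Bernstein and Deligne.

\begin{Prop}\label{K3}
Assume that $\Y$ has at most rational double points. Let $\rho\colon X\to\Y$ be its minimal resolution, and put $g=\pi\rho$. There is $c\in\Pic(X)$ with $g_*c=c_1(v)$ such that, for $\delta=c-\frac12g^*c_1(v)$, the number $v^2/2+\delta^2$ is an even integer and
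\[
\dim B\leq v^2/2+\delta^2+2 .
\]
Moreover $\delta^2\leq0$, with equality only if $\delta=0$.
\end{Prop}
\begin{proof}
Over the algebraic closure of $k(B)$, write the generic object as $E=\pi_*F$ by Lemma \ref{lift}. Let $T$ be the cone of the natural map $\rho^*F\to\rho^!F$. Since the singularities are rational, $\rho_*T=0$. The fibres of $\rho$ have dimension at most one, so $\rho_*$ also kills the cohomology sheaves and the truncations of $T$. The octahedral axiom gives an object $F'$ with triangles
\[
F'\to\rho^!F\to\tau_{\geq0}T,\qquad\rho^*F\to F'\to\tau_{<0}T .
\]
The first shows that $F'$ is bounded below, and the second that it is bounded above. Also $\rho_*F'=F$. For $i\leq0$ the second triangle gives
\[
\Hom(F',(\tau_{\geq0}T)[i])=\Hom(\tau_{<0}T,(\tau_{\geq0}T)[i])=0.
\]
The first then gives $\Ext^i(F',F')=\Ext^i(F,F)$ for $i\leq0$.

Thus $F'$ is a point of the algebraic space of simple complexes on the K3 surface $X$ \cite{Lie}. The tangent space there has dimension $w^2+2$, where $w$ is the Mukai vector of $F'$. Since $g_*F'=E$, we get $\dim B\leq w^2+2$.

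Put $c=c_1(F')$. By Riemann--Roch, $g_*c=c_1(v)$ and $\ch_2(F')=\ch_2(E)$. The class $\delta$ is orthogonal to $g^*\Num(Y)$, so
\[
w^2=c^2-r^2/2-r\ch_2(E)=v^2/2+\delta^2 .
\]
The last assertion is the Hodge index theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
For inseparable $\pi$, the first assertion is Proposition \ref{insep}. For \'etale $\pi$ it follows from Proposition \ref{K3}: if $\delta=0$, then $c$ is invariant, so it descends by Lemma \ref{descend}, and $c_1(v)=\pi_*c$ is even.

Now let $v^2=2$ and let $Y$ be unnodal. Then $c_1(v)^2\equiv2\pmod4$. By (E1) and (E2) there are two cases.

Suppose that $\Y$ has at most rational double points and that $\dim B>0$. Then $\delta^2=-1$ in Proposition \ref{K3}. In $U\oplus E_8(-1)$, every class of square $2$ modulo $4$ is congruent modulo $2$ to a root. So we can write $D=c_1(v)+2D'$ with $D^2=-2$. The class $c'=c+g^*D'=\frac12g^*D+\delta$ has square $-2$, so $\pm c'$ is effective on $X$. Then $\pm D=\pm g_*c'$ is effective of negative square, a contradiction.

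Suppose instead that the resolution $X$ has a single exceptional curve $C$, with $C^2=-1$. Again write $g\colon X\to Y$. By Lemma \ref{lift}, $c_1(v)=g_*c$ for a divisor $c$ on $X$. Adding a multiple of $C$, we arrange $c.C=0$. As $\pi$ is purely inseparable, $2c-g^*g_*c$ is a multiple of $C$. It is orthogonal to $C$, hence zero. Also $K_X$ is a multiple of $C$, so $c^2\equiv K_X.c=0\pmod2$. Then $c_1(v)^2=2c^2\equiv0\pmod4$, a contradiction.
\end{proof}

\section{Singularities and the canonical class}\label{sec:sing}

The next lemma shows that fixing the determinant costs no additional equation, even when the Picard scheme is not reduced.

\begin{Lem}\label{local}
Let $E\in\MM_\sigma(v,L)$ and $e_i=\ext^i(E,E)$. A versal deformation space of $E$ in $\MM_\sigma(v,L)$ is cut out by $e_2$ equations in $e_1$ variables. So the stack has dimension at least $v^2$ at $E$, and it is a local complete intersection there if equality holds.

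If $E$ is stable and not fixed, then $M^s_\sigma(v,L)$ is smooth of dimension $v^2+1$ at $E$. If $E$ is fixed, the tangent space has dimension $v^2+2$.
\end{Lem}
\begin{proof}
As $E\otimes\omega$ is semistable of the same phase as $E$, we have $e_i=0$ for $i\notin\{0,1,2\}$. Hence $e_1-e_0-e_2=v^2$. For classical $Y$, the substack $\MM_\sigma(v,L)$ is open in $\MM_\sigma(v)$, and the lemma is standard obstruction theory.

Let $K_Y=0$. Write the hull of $E$ in $\MM_\sigma(v)$ as $A/I$, where $A=k[[x_1,\dots,x_{e_1}]]$ has maximal ideal $\mathfrak m$. The obstruction to extending the versal family to $A/\mathfrak mI$ is an element $o\in\Ext^2(E,E)\otimes I/\mathfrak mI$, whose components span $I/\mathfrak mI$. The determinant is given by a map $k[t]/(t^2)\to A/I$. Let $f\in\mathfrak m$ lift the image of $t$, so that $f^2\in I$.

The trace of $o$ is the obstruction to extending the determinant \cite{LO}. Using the map $k[t]/(t^3)\to A/\mathfrak mI$, $t\mapsto f$, we see that $\tr(o)=\zeta\otimes f^2$. Here $\zeta\in H^2(\OO_Y)$ is the obstruction to extending the Poincar\'e bundle to $k[t]/(t^3)$, which is nonzero. The trace on $\Ext^2(E,E)$ is onto, being dual to $k\to\End(E)$. We may therefore take $f^2$ as one of the components of $o$:
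\[
I=(f^2,f_2,\dots,f_{e_2}).
\]
The substack $\MM_\sigma(v,L)$ is then defined by $(f,f_2,\dots,f_{e_2})$.

If $E$ is stable, then $e_2=1$ and $e_1=v^2+2$. The linear term of $f$ is $\tr\colon\Ext^1(E,E)\to H^1(\OO_Y)$. This map is Serre dual to $\eta\mapsto\eta\cdot\id_E$, so it vanishes exactly when $E$ is fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
If $\Sigma\neq\varnothing$, then $v^2$ is even. Theorem \ref{fixed} gives $\dim\Sigma\leq v^2$; for $v^2=2$ we use that $c_1(v)$ cannot be even. By Lemma \ref{local}, every component of $M^s_\sigma(v,L)$ has dimension at least $v^2+1$, so none lies in $\Sigma$. Hence $M^s_\sigma(v,L)$ is a generically smooth, and therefore reduced, local hypersurface of dimension $v^2+1$. Its singular points are exactly its fixed objects. The statement about $f^2$ was seen in the proof of Lemma \ref{local}, and (a)--(d) follow from Section \ref{sec:fixed}.
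\end{proof}

The following count is adapted from \cite[\S1]{Y3}.

\begin{Lem}\label{sss}
Let $v=nv_0$ with $v_0$ primitive and $a=v_0^2>0$, and let $\sigma$ be very general. Then $\dim\MM_\sigma(v)\leq v^2$. The substack of strictly semistable objects has dimension at most $v^2-2$, unless $(n,a)=(2,1)$, when it has dimension at most $v^2-1$.
\end{Lem}
\begin{proof}
The stable substack has dimension at most $v^2$ by Theorem \ref{sing}. We use induction on $n$. A strictly semistable object is an extension of a semistable $E_2$ of class $n_2v_0$ by a stable $E_1$ of class $n_1v_0$. For given $(E_1,E_2)$, the stack of extensions has dimension
\[
\ext^1(E_2,E_1)-\hom(E_2,E_1)=n_1n_2a+e,\qquad e=\hom(E_1,E_2\otimes\omega)\leq n_2/n_1 .
\]
The pairs with $e=0$ contribute dimension at most $(n_1^2+n_2^2+n_1n_2)a=v^2-n_1n_2a$. If $e>0$, then $E_1$ is one of the finitely many stable factors of $E_2\otimes\omega$. Such pairs form a stack of dimension at most $n_2^2a-1$. They contribute at most
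\[
n_2^2a-1+n_1n_2a+e\leq v^2-n_1^2a-1\leq v^2-2.\qedhere
\]
\end{proof}

The next proposition refines the rational Riemann--Roch computation of \cite{Yam,Nue} to an integral one.

\begin{Prop}\label{canonical}
Let $U\subset M^s_\sigma(v,L)$ be the locus of objects that are not fixed, and let $r=\rk v$. There is $\mu\in\Pic(U)$ with $2\mu=0$ and $K_U=r\mu$. If $K_Y=0$, then $K_U=0$.
\end{Prop}
\begin{proof}
The scheme $U$ is smooth and quasi-projective, and we may take it connected. By Gabber's theorem its gerbe is split by a Severi--Brauer scheme $T\to U$. So there is a family $\EE$ on $T\times Y$, and $\Pic(U)\to\Pic(T)$ is injective. It is enough to prove the statement for the pull-back of $K_U$ to $T$, since it only asserts that $2K_U$ or $K_U$ vanishes.

For $\xi\in K(T\times Y)$ put $\langle\xi\rangle=\det p_{T*}\xi\in\Pic(T)$. The relative $\Ext^0$ sheaf of $\EE$ is trivial. For classical $Y$, the relative $\Ext^2$ is zero and $\Ext^1$ is the pull-back of the tangent bundle. For non-classical $Y$, the trace trivializes $\Ext^2$, and the tangent bundle is the kernel of the surjection $\tr\colon\Ext^1\to\OO_T$. In both cases $K_U$ pulls back to $\langle\EE^\vee\otimes\EE\rangle$.

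Let $F^\bullet$ be the filtration of $K(T\times Y)$ by codimension of support. It is multiplicative and preserved by duality. Moreover $F^2$ is the kernel of rank and determinant, and $\langle F^4\rangle=0$. Write $\det\EE=N\boxtimes L$ and
\[
[\EE]=\alpha+\gamma,\qquad\alpha=(r-1)+[N\boxtimes L],\qquad\gamma\in F^2 .
\]
Then $\langle\gamma^\vee\gamma\rangle=0$, and $\langle\alpha^\vee\alpha\rangle=(r-1)(\chi(L)-\chi(L^{-1}))N=0$. Relative Serre duality gives $\langle\gamma^\vee\alpha\rangle=-\langle\alpha^\vee\gamma\,\omega\rangle$. With $x=1-[\omega]\in F^1$ we obtain
\[
\langle\EE^\vee\otimes\EE\rangle=\langle\alpha^\vee\gamma x\rangle=r\langle\gamma x\rangle,
\]
because $\alpha^\vee-r\in F^1$. Since $\omega^2$ is trivial, $2x=x^2\in F^2$, so $2\langle\gamma x\rangle=0$. If $K_Y=0$, then $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, apart from non-emptiness and irreducibility]
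Projectivity is Proposition \ref{projective}. We may take $\sigma$ very general. By Lemmas \ref{local} and \ref{sss}, $\MM_\sigma(v,L)$ is a local complete intersection of pure dimension $v^2$ with dense stable locus. It is generically smooth by Theorem \ref{sing}, hence reduced. Reducedness and normality pass to adequate moduli spaces \cite[Proposition 5.4.1]{Alp}. So $M$ is reduced of pure dimension $v^2+1$.

Now exclude (i) and (ii). The singular stable objects have codimension at least two. Indeed, apply Theorem \ref{sing}(a) if $v^2$ is odd, (b) if $v^2\geq6$, (c) if $v^2=4$, and (d) if $v^2=2$. The strictly semistable objects have codimension at least two in the stack by Lemma \ref{sss}. By Serre's criterion the stack is normal, and so is $M$.

The strictly semistable points of $M$ come from the products $M_\sigma(n_1v_0)\times M_\sigma(n_2v_0)$. They have codimension at least $2n_1n_2v_0^2-1\geq3$. Thus $M\setminus U$ has codimension at least two, and the claims about $K_M$ follow from Proposition \ref{canonical}.
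\end{proof}

\section{Non-emptiness and irreducibility}\label{sec:irr}

Let $P$ be the virtual Poincar\'e polynomial, which exists over any field \cite[Chapter 2, \S3.5]{CNS}. It extends to a rational function on stacks of finite type with affine stabilizers, by $P([W/\mathrm{GL}_n])=P(W)/P(\mathrm{GL}_n)$. For a non-empty stack, its leading coefficient is the number of irreducible components of maximal dimension. The next argument goes back to Joyce and to Toda \cite{Tod}; see also \cite[\S5]{Nue}.

\begin{Lem}\label{motive}
$P(\MM_\sigma(v,L))$ does not depend on the generic stability condition $\sigma\in\Stab(Y)$.
\end{Lem}
\begin{proof}
By connectedness, it suffices to show that it takes one value on the very general $\sigma$ near an arbitrary $\sigma_0$. If $\MM_{\sigma_0}(v,L)$ is empty, so are the nearby stacks. Otherwise let $\phi$ be the phase. Let $S$ be the finite set of pairs $\gamma=(u,N)$ that are the Mukai vector and determinant of a nonzero object of $\PP_0(\phi)$ of mass at most $|Z_0(v)|$.

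For $\gamma\in S$, stratify $\MM_{\sigma_0}(\gamma)$ by $\sigma$-HN type. If the factor $E_i$ has larger phase than $E_j$, then $\Ext^2(E_j,E_i)=\Hom(E_i,E_j\otimes\omega)^\vee=0$. So $\ext^1(E_j,E_i)-\hom(E_j,E_i)=(u_i,u_j)$, and (W) gives
\[
P(\MM_{\sigma_0}(\gamma))=\sum P(\mathbb A^1)^{\sum_{i<j}(u_i,u_j)}\prod_iP(\MM_\sigma(\gamma_i)).
\]
The sum is over the subsets $\{\gamma_i\}\subset S$ with sum $\gamma$ and pairwise non-proportional $u_i$. As the pairing is symmetric, neither the index set nor the exponents depend on $\sigma$. Induction on $|Z_0(u)|$ shows that $P(\MM_\sigma(\gamma))$ does not either.
\end{proof}

We include a proof of the large volume limit (compare \cite[\S14]{Bri} and \cite[\S6]{Tod}) to show that it holds in every characteristic.

\begin{Lem}\label{large}
Suppose $r\geq0$ and $d=H.c_1(v)>0$. For $t\gg0$, the $\sigma_{H,t}$-(semi)stable objects of class $v$ in $\cA_H$ are the $H$-Gieseker (semi)stable sheaves.
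\end{Lem}
\begin{proof}
Put $e=\ch_2$ and $\alpha=t^2H^2/2$. Phases are ordered by $\nu=(e-\alpha r)/d$. A stable factor with invariants $(r',d',e')$ of a semistable object of class $v$ has $0<d'\leq d$ and
\[
d^2/2H^2\geq r'e'=r'd'e/d+\alpha r'(r'-d'r/d).
\]
If $r'(r'-d'r/d)>0$, the right side is at least $|r'|(\alpha/d-|e|)$. So for $\alpha$ beyond a bound depending only on $v$ and $H$, we have $0\leq r'\leq d'r/d$. Summing over the factors forces $r'=d'r/d$, so $(r',d',e')$ is proportional to $(r,d,e)$. Hence neither stability nor semistability changes beyond this bound, and we may let $t\to\infty$ for one object $E$ at a time.

If $E$ is (semi)stable for all large $t$, then $\HH^{-1}(E)=0$, as $\HH^{-1}(E)[1]$ would destabilize. Comparing $\nu$ on subsheaves then gives Gieseker (semi)stability.

Conversely, let $E$ be Gieseker (semi)stable. A nonzero subobject $F$ in $\cA_H$ is a sheaf with $0<d_F\leq d$ and $r_F/d_F\geq r/d$. If equality holds, then $F$ is a subsheaf, and the Gieseker condition applies. Otherwise $r_F/d_F-r/d\geq d^{-2}$. For a fixed $\alpha$, the values $\nu(F)$ are bounded above by the HN filtration of $E$. So no such $F$ destabilizes $E$ once $\alpha$ is large.
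\end{proof}

\begin{Prop}\label{gieseker}
Let $v$ be primitive with $v^2>0$. Assume that $r>0$, or that $r=0$, $c_1$ is effective and $\ch_2\neq0$. For general $H$, the moduli space $M_H(v,L)$ of Gieseker stable sheaves is non-empty and connected.
\end{Prop}
\begin{proof}
For $p\neq2$ this is due to Yoshioka, \cite[Theorem 3.1]{Y1} and \cite[Theorem 0.2]{Y3}. For $p=2$ we specialize from characteristic zero, as is done for non-emptiness in \cite{Y2}.

By \cite{Lied}, $Y$ lifts to a projective family over a complete discrete valuation ring $R$ of characteristic zero. In this family $\Pic^\tau$ is finite and flat, and $\Pic/\Pic^\tau$ is locally constant. So after a finite extension of $R$, every line bundle lifts. Fix a lift of $L$, and choose $H$ general for $v$ on both geometric fibres. Then semistable sheaves are stable. Let $\mathbf M\to\Spec R$ be the relative moduli space with this determinant; it is projective by \cite{La1}. Its geometric generic fibre is non-empty and connected.

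We claim that $\mathbf M$ is smooth over $R$ at any sheaf $E$ on $Y$ that is not fixed. For classical $Y$ this holds because $\Ext^2(E,E)=H^1(\OO_Y)=0$. For non-classical $Y$, the trace is injective on $\Ext^2(E,E)$ and the determinant lifts, so every obstruction vanishes. The trace is surjective on $\Ext^1(E,E)$, so every lift can be corrected to have the prescribed determinant.

Such sheaves are dense in the special fibre, by Theorem \ref{sing} and Lemma \ref{large} (after twisting by a multiple of $H$). Thus the generic fibre is dense in $\mathbf M$. By properness and Stein factorization, the special fibre is non-empty and connected.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $v$ be primitive. After a shift and a twist by a line bundle, Proposition \ref{gieseker} and Lemma \ref{large} both apply. They give a generic stability condition whose moduli space is non-empty and connected. Outside case (i) this space is normal, hence irreducible. By Lemma \ref{motive} and purity of dimension, non-emptiness and irreducibility pass to every generic $\sigma$.

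Finally let $v=nv_0$ with $v_0$ primitive, and take $\sigma$ very general. Write $L=L_1\otimes\dots\otimes L_n$ with each $L_i$ of class $c_1(v_0)$. A direct sum of objects of the spaces $M_\sigma(v_0,L_i)$ is a point of $M_\sigma(v,L)$.
\end{proof}

\begin{thebibliography}{AHLH}
\bibitem[Alp]{Alp} J. Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. 1 (2014).
\bibitem[AHLH]{AHLH} J. Alper, D. Halpern-Leistner, J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).
\bibitem[BL+]{BL} A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry, P. Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).
\bibitem[BaMa]{BaMa} A. Bayer, E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).
\bibitem[Bri]{Bri} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).
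\bibitem[CNS]{CNS} A. Chambert-Loir, J. Nicaise, J. Sebag, \emph{Motivic Integration}, Birkh\"auser, 2018.
\bibitem[CDL]{CDL} F. Cossec, I. Dolgachev, C. Liedtke, \emph{Enriques Surfaces I}, Springer, 2025.
\bibitem[Ike]{Ike} A. Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. 244 (2021).
\bibitem[Ill]{Ill} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.
\bibitem[Kim]{Kim} H. Kim, \emph{Moduli spaces of stable vector bundles on Enriques surfaces}, Nagoya Math. J. 150 (1998).
\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. 32 (1990).
\bibitem[La1]{La1} A. Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. 124 (2004).
\bibitem[La2]{La2} A. Langer, \emph{Bridgeland stability conditions on normal surfaces}, Ann. Mat. Pura Appl. 203 (2024).
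\bibitem[LL+]{LL} C. Li, Zhiyu Liu, Ziqi Liu, E. Macr\`i, A. Perry, P. Stellari, X. Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.
\bibitem[Lie]{Lie} M. Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).
\bibitem[LO]{LO} M. Lieblich, M. Olsson, \emph{Deformation theory of perfect complexes and traces}, Ann. K-Theory 7 (2022).
\bibitem[Lied]{Lied} C. Liedtke, \emph{Arithmetic moduli and lifting of Enriques surfaces}, J. Reine Angew. Math. 706 (2015).
\bibitem[MS]{MS} E. Macr\`i, B. Schmidt, \emph{Lectures on Bridgeland stability}, in Moduli of Curves, Springer, 2017.
\bibitem[Mat]{Mat} Y. Matsumoto, \emph{Canonical coverings of Enriques surfaces in characteristic 2}, J. Math. Soc. Japan 74 (2022).
\bibitem[MY]{MY} Y. Mizuno, T. Yoshida, \emph{Projectivity of Bridgeland moduli spaces}, arXiv:2612.36353.
\bibitem[Nue]{Nue} H. Nuer, \emph{Projectivity and birational geometry of Bridgeland moduli spaces on an Enriques surface}, arXiv:1406.0908 (version of June 2014).
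\bibitem[NTT]{NTT} H. Nuer, T. Tajakka, S. Tirabassi, \emph{Projectivity of Bridgeland moduli spaces on twisted varieties}, arXiv:2612.35369.
\bibitem[NY]{NY} H. Nuer, K. Yoshioka, \emph{MMP via wall-crossing for moduli spaces of stable sheaves on an Enriques surface}, arXiv:1901.04848.
\bibitem[Sac]{Sac} G. Sacc\`a, \emph{Relative compactified Jacobians of linear systems on Enriques surfaces}, arXiv:1210.7519.
\bibitem[Tod]{Tod} Y. Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. 217 (2008).
\bibitem[Yam]{Yam} K. Yamada, \emph{Singularities and Kodaira dimension of moduli scheme of stable sheaves on Enriques surfaces}, arXiv:1411.7229.
\bibitem[Y1]{Y1} K. Yoshioka, \emph{A note on stable sheaves on Enriques surfaces}, arXiv:1410.1794.
\bibitem[Y2]{Y2} K. Yoshioka, \emph{A note on stable sheaves on Enriques surfaces II}, arXiv:1605.03139.
\bibitem[Y3]{Y3} K. Yoshioka, \emph{Moduli spaces of stable sheaves on Enriques surfaces}, arXiv:1602.06914.
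\bibitem[Y4]{Y4} K. Yoshioka, \emph{Some remarks on Bridgeland stability conditions on K3 and Enriques surfaces}, arXiv:1607.04946.
\end{thebibliography}

\end{document}
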